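\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath, amssymb, thmtools, thm-restate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Fbar}{\overline{\mathbb F}_q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[A short computation of the order sequence of the Ree curve]
{A short computation of the order sequence of the Ree curve in $\mathbb P^{13}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Skabelund's theorem on the order sequence of the Ree curve in $\mathbb P^{13}$.
The vanishing orders at a rational point bound each generic order from above, and the degree of the ramification divisor forces all of these bounds to be attained.
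The same count locates the Weierstrass points.
\end{abstract}

\maketitle

\section{Introduction}

Let $s \geq 1$, $q_0 = 3^s$ and $q = 3q_0^2$, and let $X$ be the Ree curve, the smooth projective curve over $\Fq$ with affine equations
\begin{equation}\label{yz}
  y^q - y = x^{q_0}(x^q-x), \qquad z^q - z = x^{2q_0}(x^q-x).
\end{equation}
By \cite{Ped}, its genus is $g = \frac32 q_0(q-1)(q+q_0+1)$, and $x$ has a single pole $P_\infty$, of order $q^2$.
The $N = q^3+1$ rational points of $X$ are $P_\infty$ and the points $(a,b,c) \in \Fq^3$.

The zeta function of $X$ singles out a complete linear series, the \emph{Frobenius linear series}
\[
  \cD_X = |mP_\infty|, \qquad m = 1 + 3q_0 + 2q + 3qq_0 + q^2 .
\]
Series of this kind are central to the study of curves with many points.
Fuhrmann and Torres \cite{FT} used one to characterize the Suzuki curve by its genus and number of rational points, and Tafazolian \cite{Taf}, building on \cite{TT}, has recently done the same for the Ree curve.

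Fourteen functions introduced by Pedersen \cite{Ped}, which we recall in Section~\ref{sec:val}, span a subseries $\cD \subset \cD_X$.
Eid and Duursma \cite{ED} showed that it embeds $X$ in $\mathbb P^{13}$.
Skabelund \cite[Theorem 1]{Sk} then found the multiplicities with which hyperplanes can meet this curve at a general point.

\begin{restatable}[Skabelund]{theorem}{Dthm}\label{Dthm}
For every $s \geq 1$, the order sequence of $\cD$ is
\[
  0,\; 1,\; q_0,\; 2q_0,\; 3q_0,\; q,\; q+q_0,\; 2q,\; qq_0,\; qq_0+q_0,\; qq_0+q,\; 2qq_0,\; 3qq_0,\; q^2 .
\]
In particular, each of these numbers is an order of $\cD_X$.
\end{restatable}

The proof in \cite{Sk}, which is the only one we know of, works at the generic point.
It tabulates the Hasse derivatives of the fourteen functions that may be nonzero, treats a subseries of dimension 6 first, and eliminates the remaining candidates by verifying ten differential equations.
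The case $s=1$ is done by computer.

Here we work only at the rational points, and treat all $s \geq 1$ together.
No derivative of Pedersen's functions is computed.
A criterion of St\"ohr and Voloch \cite{SV}, applied at one rational point, shows that each order is at most the corresponding number in the theorem.
On the other hand, the ramification divisor must be large enough to account for all $N$ rational points, so the sum of the orders is at least the sum of those numbers.

The ingredients are not new.
The orders at a rational point and the numerical identity behind the count both appear in \cite[\S6]{Sk}, where they serve to deduce the Weierstrass points from Theorem~\ref{Dthm}.
Weighing the degree of a St\"ohr--Voloch divisor against the rational points is a standard device, found for instance in \cite{FT} and, for plane subseries of $\cD_X$, in \cite{TT} and \cite{Taf}.
What we add is the observation that the criterion of St\"ohr and Voloch is sharp for $\cD$, so that Skabelund's count can be run backwards to prove the theorem itself.

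\section{Background}

We recall what we need from \cite[\S1]{SV}.
In this section $\cD$ is any base-point-free linear series of dimension $r$ and degree $d$ on a curve of genus $g$ over $\Fbar$, and $(f_0 : \cdots : f_r)$ is the associated morphism.

The multiplicities at a point $P$ of the divisors in $\cD$ are the \emph{$(\cD,P)$-orders} $j_0(P) < \cdots < j_r(P)$.
Away from finitely many points, the \emph{Weierstrass points} of $\cD$, they equal a fixed sequence $\epsilon_0 < \cdots < \epsilon_r$, the \emph{orders} of $\cD$.
Let $t$ be any separating variable, and let $D_t^n$ be the Hasse derivatives, so that $D_t^n t^j = \binom jn t^{j-n}$.
Then $\epsilon_i$ is the least integer $e$ such that the vectors
\begin{equation}\label{rows}
  (D_t^n f_0, \ldots, D_t^n f_r)
\end{equation}
with $0 \leq n \leq e$ span a space of dimension $i+1$ over the function field.

The \emph{ramification divisor} $R$ of $\cD$ is effective, its support is the set of Weierstrass points, and
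\begin{equation}\label{R}
  \deg R = (2g-2)\sum_{i=0}^r \epsilon_i + (r+1)d,
  \qquad
  \ord_P R \geq \sum_{i=0}^r \bigl(j_i(P) - \epsilon_i\bigr)
\end{equation}
for every $P$; see \cite[Theorem 1.5]{SV} and the discussion before it.

We use the criterion of \cite[Proposition 1.6]{SV} in the following form, and include its proof.

\begin{lemma}[St\"ohr--Voloch]\label{upper}
Let $j_0, \ldots, j_r$ be the $(\cD,P)$-orders at some point $P$.
Suppose that the span of $T^{j_0}, \ldots, T^{j_r}$ in $\Fbar[T]$ contains polynomials vanishing at $T=1$ to orders exactly $\mu_0 < \cdots < \mu_r$.
Then $\epsilon_i \leq \mu_i$ for all $i$.
\end{lemma}

\begin{proof}
Expand each element of the span in powers of $T-1$, and record the coefficients of $(T-1)^{\mu_0}, \ldots, (T-1)^{\mu_r}$.
This linear map sends the given polynomials to a triangular basis of $\Fbar^{\,r+1}$.
Hence its matrix $\bigl[\binom{j_k}{\mu_i}\bigr]$ in the basis $T^{j_k}$ is invertible.

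Take a local parameter $t$ at $P$, and choose coordinates with $f_k = t^{j_k} + (\text{higher terms})$.
Then $t^{\mu_i - j_k} D_t^{\mu_i} f_k$ is regular at $P$ with value $\binom{j_k}{\mu_i}$, so $\det [D_t^{\mu_i} f_k] \neq 0$.
The vectors \eqref{rows} with $n = \mu_0, \ldots, \mu_i$ are therefore independent, which gives $\epsilon_i \leq \mu_i$.
\end{proof}

\section{Valuations on the Ree Curve}\label{sec:val}

From now on $\cD$ is the series on $X$ given by the $\Fbar$-span $V_{\cD}$ of
\[
  \cB = \{1,\, x,\, y,\, z,\, w_1, \ldots, w_{10}\},
\]
where\footnote{The arXiv version of \cite{Sk} misprints $w_2^{q_0}$ as $w_1^{q_0}$ in the definition of $w_5$. The formula for $w_5^q - w_5$ used there belongs to the function defined here.}
\begin{equation}\label{wi}
\begin{aligned}
  w_1 &= x^{3q_0+1} - y^{3q_0}, & \qquad w_6 &= xw_4^{3q_0} - (w_2 - v)^{3q_0}, \\
  w_2 &= xy^{3q_0} - z^{3q_0}, & w_7 &= w_2 + v, \\
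  w_3 &= xz^{3q_0} - w_1^{3q_0}, & w_8 &= xw_7^{3q_0} + w_5^{3q_0}, \\
  w_4 &= xw_2^{q_0} - yw_1^{q_0}, & w_9 &= w_4w_2^{q_0} - yw_6^{q_0}, \\
  v &= xw_3^{q_0} - zw_1^{q_0}, & w_{10} &= zw_6^{q_0} - w_4w_3^{q_0}. \\
  w_5 &= yw_3^{q_0} - zw_2^{q_0},
\end{aligned}
\end{equation}
Put $\ell = x^q - x$.
Together with \eqref{yz}, the relations in the appendix of \cite{Ped} say that every nonconstant $f \in \cB$ satisfies
\begin{equation}\label{ped}
  f^q - f = h_f^{q_0}\, \ell,
\end{equation}
with $h_f$ as in the second column of the table below.
The third column defines integers $j_0 < j_1 < \cdots < j_{13} = m$.
We write $P_0$ for the point $(0,0,0)$.
{\small
\[
\begin{array}{l|l|l|l}
f & h_f & \ord_{P_0} f & m + \ord_{P_\infty} f \\ \hline
1      &                              & j_0 = 0                        & j_{13} \\
x      & 1                            & j_1 = 1                        & j_{12} \\
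y      & x                            & j_2 = 1+q_0                    & j_{11} \\
z      & x^2                          & j_3 = 1+2q_0                   & j_{10} \\
w_1    & x^3                          & j_4 = 1+3q_0                   & j_7 \\
w_2    & y^3                          & j_6 = 1+3q_0+q                 & j_6 \\
w_3    & z^3                          & j_7 = 1+3q_0+2q                & j_4 \\
w_4    & -xw_1 + w_2                  & j_5 = 1+2q_0+q                 & j_9 \\
w_5    & -x^2w_2 + xw_3               & j_9 = 1+3q_0+q+qq_0            & j_5 \\
w_6    & w_4^3                        & j_{12} = 1+3q_0+2q+3qq_0       & j_1 \\
w_7    & xw_2 - w_3                   & j_8 = 1+2q_0+q+qq_0            & j_8 \\
w_8    & w_7^3                        & j_{13} = 1+3q_0+2q+3qq_0+q^2   & j_0 \\
w_9    & -xw_1w_2 + w_2^2 - xw_6      & j_{10} = 1+3q_0+2q+qq_0        & j_3 \\
w_{10} & xw_1w_3 - w_2w_3 + x^2w_6    & j_{11} = 1+3q_0+2q+2qq_0       & j_2
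\end{array}
\]
}

The next lemma is all that we need to know about $\cD$.
It is known (see \cite{ED} and \cite[\S6]{Sk}), but we derive it from \eqref{wi} and \eqref{ped} to keep the proof self-contained.

\begin{lemma}\label{rational}
The series $\cD$ is a base-point-free subseries of $|mP_\infty|$ of dimension $13$.
At every $P \in X(\Fq)$, the $(\cD,P)$-orders are $j_0, \ldots, j_{13}$.
\end{lemma}

\begin{proof}
Each nonconstant $f \in \cB$ vanishes at $P_0$ and has its only pole at $P_\infty$.
Since $x$ is a local parameter at $P_0$ and $\ord_{P_\infty} x = -q^2$, equation \eqref{ped} gives
\[
  \ord_{P_0} f = 1 + q_0 \ord_{P_0} h_f,
  \qquad
  \ord_{P_\infty} f = -q^2 + \frac{\ord_{P_\infty} h_f}{3q_0} .
\]
These two formulas fill in the table from top to bottom.
No cancellation occurs, because at both points the first term of $h_f$ has strictly smaller valuation than any other term.
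Each of the last two columns lists $j_0, \ldots, j_{13}$ in some order.
This proves the first assertion, and the second for $P_0$ and $P_\infty$.

For $a,b,c \in \Fq$, the substitution
\begin{equation}\label{sigma}
  \sigma \colon (x,y,z) \mapsto (x + a,\; y + a^{q_0}x + b,\; z - a^{q_0}y + a^{2q_0}x + c)
\end{equation}
is an automorphism of $X$ that fixes $P_\infty$ and carries $P_0$ to $(a,b,c)$.
It preserves $V_{\cD}$.
This is a special case of the known invariance of $\cD$ under $\operatorname{Aut}(X)$, and we check it directly in the appendix.
The orders at $(a,b,c)$ are thus the same as at $P_0$.
\end{proof}

\section{Computation of Orders}

\Dthm*

\begin{proof}
Let $\mu_0 < \cdots < \mu_{13}$ be the numbers in the statement, and let $\epsilon_0 < \cdots < \epsilon_{13}$ be the orders of $\cD$.

We first bound the $\epsilon_i$ from above.
Write $e_k = T^{j_k}$ and $u = T-1$.
Since $u^Q = T^Q - 1$ whenever $Q$ is a power of $3$, we have
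\begin{equation}\label{polys}
\begin{aligned}
  u^0 &= e_0,
    & e_4 u^{2q} &= e_7 + e_6 + e_4, \\
  u &= e_1 - e_0,
    & e_5 u^{qq_0} &= e_8 - e_5, \\
  e_1 u^{q_0} &= e_2 - e_1,
    & e_5 u^{qq_0+q_0} &= e_9 - e_8 - e_6 + e_5, \\
  e_1 u^{2q_0} &= e_3 + e_2 + e_1,
    & e_6 u^{qq_0+q} &= e_{10} - e_9 - e_7 + e_6, \\
  e_1 u^{3q_0} &= e_4 - e_1,
    & e_7 u^{2qq_0} &= e_{11} + e_{10} + e_7, \\
  e_4 u^{q} &= e_6 - e_4,
    & e_7 u^{3qq_0} &= e_{12} - e_7, \\
  e_3 u^{q+q_0} &= e_6 - e_5 - e_4 + e_3, \quad
    & e_{12} u^{q^2} &= e_{13} - e_{12}.
\end{aligned}
\end{equation}
These fourteen polynomials lie in the span of the $e_k$ and vanish at $T=1$ to orders exactly $\mu_0, \ldots, \mu_{13}$.
By Lemmas \ref{upper} and \ref{rational},
\begin{equation}\label{leq}
  \epsilon_i \leq \mu_i \qquad \text{for all } i.
\end{equation}

Next we bound $E = \sum \epsilon_i$ from below.
Put
\begin{align*}
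  M &= \textstyle\sum \mu_i = q^2 + 8qq_0 + 5q + 8q_0 + 1, \\
  J &= \textstyle\sum j_i = q^2 + 11qq_0 + 14q + 31q_0 + 13 .
\end{align*}
As $R$ is effective, \eqref{R} and Lemma \ref{rational} give
\begin{equation}\label{count}
  (2g-2)E + 14m = \deg R \geq \sum_{P \in X(\Fq)} \ord_P R \geq N(J-E).
\end{equation}
Now $2g-2 = (3q_0-2)m$ and $N = (q-3q_0+1)m$.
After division by $m$, the inequality \eqref{count} becomes
\begin{align*}
  (q-1)E + 14 &\geq (q-3q_0+1)J \\
  &= q^3 + 8q^2q_0 + 4q^2 - 4q - 8q_0 + 13 \\
  &= (q-1)M + 14 .
\end{align*}
Thus $E \geq M$, and equality must hold in \eqref{leq} for every $i$.

Finally, a multiplicity attained at a general point by a divisor of $\cD$ is also attained by a divisor of $\cD_X \supset \cD$, so the $\mu_i$ are orders of $\cD_X$.
\end{proof}

\section{Weierstrass points}

The proof also yields the other conclusions of \cite{Sk}.

\begin{corollary}[Skabelund]
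The ramification divisor of $\cD$ is
\[
  R = (3qq_0 + 9q + 23q_0 + 12) \sum_{P \in X(\Fq)} P .
\]
In particular, a point of $X$ is a Weierstrass point of $\cD$ if and only if it is $\Fq$-rational.
\end{corollary}

\begin{proof}
Since $E = M$, both inequalities in \eqref{count} are equalities.
So $R$ has multiplicity $J - M$ at each rational point and $0$ elsewhere.
\end{proof}

\begin{remark*}
The same argument applies to the subseries $\mathcal E$ spanned by $1, x, w_1, w_2, w_3, w_6, w_8$.
By the table and the appendix, its orders at every rational point are $j_0, j_1, j_4, j_6, j_7, j_{12}, j_{13}$.
Seven of the polynomials \eqref{polys} involve only these exponents, and they bound the orders of $\mathcal E$ by
\[
  0,\; 1,\; 3q_0,\; q,\; 2q,\; 3qq_0,\; q^2 .
\]
The sums $J'$ and $M'$ of these two lists satisfy $(q-3q_0+1)J' = (q-1)M' + 7$.
Hence the bounds are again attained, and the Weierstrass points of $\mathcal E$ are again the rational points.
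\end{remark*}

\section{Appendix}

We verify that the automorphism $\sigma$ in \eqref{sigma} preserves $\langle \cB \rangle$, where angle brackets denote the span over $\Fq$.

For $f \in \Fq(X)$, let $f^*$ be the element of $\Fq(X)$ with $f^q - f = (f^*)^{3q_0}\ell$, when there is one.
By \eqref{ped},
\[
  (1^*, x^*, w_1^*, w_2^*, w_3^*, w_6^*, w_8^*) = (0, 1, x, y, z, w_4, w_7).
\]
The map $f \mapsto f^*$ is additive with kernel $\Fq$, and $(\lambda f)^* = \lambda^{q_0} f^*$ for $\lambda \in \Fq$.
It commutes with $\sigma$, because $\sigma \ell = \ell$.

For $f = w_1, w_2, w_3, w_6$, the definition \eqref{wi} reads $f = x(f^*)^{3q_0} - k^{3q_0}$ with $k = y,\, z,\, w_1,\, w_2 - v$ respectively.
Adding $f^q - f = (f^*)^{3q_0}\ell$ and extracting the $3q_0$-th root, we get
\begin{equation}\label{root}
  f^{q_0} = x^{q_0} f^* - k .
\end{equation}
Substituting this into \eqref{wi} gives
\begin{equation}\label{quad}
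\begin{gathered}
  w_4 = y^2 - xz, \qquad v = yz - xw_1, \\
  w_3 + xw_2 + x^2w_1 = x^{3q_0+3} - w_1^{3q_0} = y^3 .
\end{gathered}
\end{equation}

The functions $\sigma w_1 - w_1 - a^{3q_0}x$ and $\sigma w_2 - w_2 - aw_1 - b^{3q_0}x$ are killed by $f \mapsto f^*$, so they are constants.
Expanding the first two formulas of \eqref{quad}, we find that modulo $\langle 1,x,y,z \rangle$,
\[
  \sigma w_4 \equiv w_4, \qquad
  \sigma v \equiv v - a^{q_0}w_4 - aw_1, \qquad
  \sigma w_7 = \sigma w_2 + \sigma v \equiv w_7 - a^{q_0}w_4 .
\]
So $\sigma$ preserves $\langle 1,x,y,z,w_4 \rangle$ and $\langle 1,x,y,z,w_4,w_7 \rangle$.
It therefore preserves their preimages under $f \mapsto f^*$, which are
\[
  U = \langle 1, x, w_1, w_2, w_3, w_6 \rangle
  \qquad \text{and} \qquad
  U' = U + \langle w_8 \rangle .
\]

The pairing $[f_1,f_2] = f_1^{q_0} f_2^* - f_2^{q_0} f_1^*$ on $U$ is alternating and semilinear in each variable, and it commutes with $\sigma$.
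Hence $\sigma$ preserves the span $[U,U]$ of its values.
On the basis of $U$ we have $[1,f] = f^*$, and $[x,f] = k$ in the notation of \eqref{root}.
By \eqref{wi},
\begin{gather*}
  [w_2,w_1] = w_4, \qquad [w_3,w_1] = v, \qquad [w_3,w_2] = w_5, \\
  [w_2,w_6] = w_9, \qquad [w_6,w_3] = w_{10},
\end{gather*}
and by \eqref{root} and \eqref{quad} the last remaining pair gives
\[
  [w_6,w_1] = x(v - w_2) + yw_4 = y^3 - x^2w_1 - xw_2 = w_3 .
\]
Since $v = w_7 - w_2$, it follows that $\langle \cB \rangle = U' + [U,U]$, and $\sigma$ preserves both summands. \qed

\begin{thebibliography}{9}

\bibitem{ED}
A.~Eid and I.~Duursma,
\emph{Smooth embeddings for the Suzuki and Ree curves},
Algorithmic Arithmetic, Geometry, and Coding Theory, Contemp. Math. 637, Amer. Math. Soc., 2015; arXiv:1311.1999.

\bibitem{FT}
R.~Fuhrmann and F.~Torres,
\emph{On Weierstrass points and optimal curves},
Rend. Circ. Mat. Palermo (2) Suppl. 51 (1998), 25--46; arXiv:alg-geom/9709013.

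\bibitem{Ped}
J.~P. Pedersen,
\emph{A function field related to the Ree group},
Coding Theory and Algebraic Geometry (Luminy, 1991), Lecture Notes in Math. 1518, Springer, 1992, 122--131.

\bibitem{Sk}
D.~C. Skabelund,
\emph{On the order sequence of an embedding of the Ree curve},
arXiv:1705.04268 (2017).

\bibitem{SV}
K.-O. St\"ohr and J.~F. Voloch,
\emph{Weierstrass points and curves over finite fields},
Proc. London Math. Soc. (3) 52 (1986), 1--19.

\bibitem{Taf}
S.~Tafazolian,
\emph{A characterization of the Ree curve},
arXiv:2610.00189 (2026).

\bibitem{TT}
S.~Tafazolian and F.~Torres,
\emph{On the Ree curve},
J. Pure Appl. Algebra 223 (2019).

\end{thebibliography}

\end{document}
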